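\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}

\title{A Short Proof of Universal Matrix Sparsification,\\ Without Logarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bv S\in\R^{n\times n}$ have nonnegative entries and be close in spectral norm to the all ones matrix $\bv 1$. Bhattacharjee, Dexter, Musco, Ray, Sachdeva, and Woodruff proved that the entrywise product $\bv A\circ\bv S$ is then close to $\bv A$ for every symmetric $\bv A$ with entries in $[-1,1]$. The error is at most $\epsilon\max(n,\norm{\bv A}_*)$, where $\norm{\bv A}_*$ is the nuclear norm, provided that $\norm{\bv 1-\bv S}_2\le \epsilon^2n/(c\log^2(1/\epsilon))$.

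We replace their level set argument with a half page proof. It takes the $\ell_1$ norm of both sides of a singular vector equation and truncates one vector at one threshold. The proof needs only $\norm{\bv 1-\bv S}_2\le\epsilon^2n/6$ and does not use symmetry. It therefore reduces the size of a universal sparsifier from $O(n\log^4(1/\epsilon)/\epsilon^4)$ to the optimal $O(n/\epsilon^4)$.
\end{abstract}

\section{Introduction}

Element-wise sparsification approximates a matrix by keeping and rescaling a few of its entries. A set $S\subseteq[n]\times[n]$ determines a \emph{sampling matrix} $\bv S$, with value $n^2/|S|$ on $S$ and $0$ elsewhere, and the approximation to $\bv A\in\R^{n\times n}$ is the entrywise product $\bv A\circ\bv S$. Say that $\bv A$ has \emph{bounded entries} if they all lie in $[-1,1]$.

Bhattacharjee, Dexter, Musco, Ray, Sachdeva, and Woodruff \cite{BDM24} discovered that the edge set of an expander is a \emph{universal sparsifier}: one set $S$ serves for all inputs. They show that $O(n/\epsilon^2)$ entries give error $\epsilon n$ on every bounded entry positive semidefinite (PSD) matrix, and that $O(n\log^4(1/\epsilon)/\epsilon^4)$ entries give
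\begin{equation}\label{eq:goal}
\norm{\bv A-\bv A\circ\bv S}_2\le\epsilon\cdot\max(n,\norm{\bv A}_*)
\end{equation}
on every bounded entry symmetric matrix. Here $\norm{\cdot}_2$ is the spectral norm and $\norm{\cdot}_*$ is the nuclear norm.

The PSD case is a short calculation, and the difficulty lies in \eqref{eq:goal}. The proof in \cite{BDM24}, which is the only earlier one known to us, cuts a test vector into $\Theta(\log(1/\epsilon))$ level sets. For each level it cuts the vector again, at a threshold depending on that level, into a spread part and a sparse part. The sparse term is divided into four sign patterns and bounded by counting nonzero coordinates. Summing over the levels then costs a logarithm. This suggests a question:
\begin{center}
\emph{Can \eqref{eq:goal} be proved by working at a single scale?}
\end{center}

\subsection{Our Results}

We show that it can. We obtain both main theorems of \cite{BDM24} (Theorems 1 and 4 there), with the logarithms removed from the second. Table~\ref{tab:compare} summarizes the differences.

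\begin{restatable}[Universal Sparsifiers]{theorem}{thmSparsifier}\label{thm:sparsifier}
For every $n$ and $\epsilon\in(0,1)$:
\begin{enumerate}
\item[(a)] Some sampling matrix $\bv S$ with $O(n/\epsilon^2)$ nonzero entries satisfies $\norm{\bv A-\bv A\circ\bv S}_2\le\epsilon n$ for all bounded entry PSD $\bv A\in\R^{n\times n}$.
\item[(b)] Some sampling matrix $\bv S$ with $O(n/\epsilon^4)$ nonzero entries satisfies $\norm{\bv A-\bv A\circ\bv S}_2\le\epsilon\max(n,\norm{\bv A}_*)$ for all bounded entry $\bv A\in\R^{n\times n}$.
\end{enumerate}
\end{restatable}

For $n^{-1/4}<\epsilon<1/4$, part (b) matches the $\Omega(n/\epsilon^4)$ lower bound of \cite[Theorem 6]{BDM24} up to a constant factor. Following that paper, we derive both parts by showing that a matrix $\bv S$ which approximates the all ones matrix $\bv 1$ also works for every other input.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
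\begin{tabular}{|c|c|c|c|}
\hline
&\textbf{Bound on $\norm{\bv 1-\bv S}_2$}&\textbf{Error}&\textbf{Entries}\\
\hline
\cite{BDM24}&$\epsilon^2n/(c\log^2(1/\epsilon))$&$\epsilon\max(n,\norm{\bv A}_*)$&$O(n\log^4(1/\epsilon)/\epsilon^4)$\\
\hline
This paper&$\epsilon^2n/6$&$\epsilon\sqrt{n\max(n,\norm{\bv A}_*)}$&$O(n/\epsilon^4)$\\
\hline
\end{tabular}
\caption{Universal sparsification of bounded entry matrices that need not be PSD.}
\label{tab:compare}
\end{table}

\medskip
\noindent\textbf{PSD Matrices.}
The reduction for PSD matrices, \cite[Theorem 2]{BDM24}, is a case of a classical inequality of Schur \cite{Sch11}. We include the standard proof and claim no novelty for it.

\begin{restatable}[Reduction for PSD Matrices]{theorem}{thmPSD}\label{thm:psd}
If $\bv S\in\R^{n\times n}$ satisfies $\norm{\bv 1-\bv S}_2\le\epsilon n$, then $\norm{\bv A-\bv A\circ\bv S}_2\le\epsilon n$ for every bounded entry PSD $\bv A\in\R^{n\times n}$.
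\end{restatable}

\noindent\textbf{Non-PSD Matrices.}
Our contribution is the proof of the following sharper form of \cite[Theorem 5]{BDM24}. Neither matrix has to be symmetric.\footnote{The hypothesis $\norm{\bv 1-\bv S}_2\le\epsilon^2n/(c\log^2(1/\epsilon))$ of \cite{BDM24} becomes vacuous as $\epsilon\to1$, so it must be read with $\epsilon$ bounded away from $1$, say $\epsilon\le1/2$. It then implies $\norm{\bv 1-\bv S}_2\le\epsilon^2n/6$ as soon as $c\log^2 2\ge6$.}

\begin{restatable}[Reduction for Non-PSD Matrices]{theorem}{thmMain}\label{thm:main}
Let $\epsilon\in(0,1)$, and let $\bv S\in\R^{n\times n}$ have nonnegative entries and satisfy $\norm{\bv 1-\bv S}_2\le\epsilon^2n/6$. Then for every bounded entry $\bv A\in\R^{n\times n}$,
\[
\norm{\bv A-\bv A\circ\bv S}_2\le\epsilon\sqrt{n\cdot\max(n,\norm{\bv A}_*)}\le\epsilon\cdot\max(n,\norm{\bv A}_*).
\]
\end{restatable}

\noindent\textbf{Nonnegativity.}
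Every sampling matrix has nonnegative entries. The statement of \cite[Theorem 5]{BDM24} omits this hypothesis, but its proof uses it when bounding $|\bv x^T(\bv A\circ\bv S)\bv y|$ by $|\bv x^T\bv S\bv y|$ for nonnegative vectors $\bv x,\bv y$. Making it explicit is necessary, since the next example shows that the statement fails for arbitrary signed $\bv S$.

\begin{restatable}[Failure for Signed Weights]{theorem}{thmSigned}\label{thm:signed}
Let $\delta>0$ and let $n$ be a power of $8$. There are symmetric $\bv S,\bv A\in\R^{n\times n}$ such that $\norm{\bv 1-\bv S}_2=\delta n$, $\bv A$ has bounded entries, $\norm{\bv A}_*=n$, and $\norm{\bv A-\bv A\circ\bv S}_2=\delta n^{4/3}$.
\end{restatable}

\subsubsection{Relation to Earlier Techniques}

Our starting point is Nikiforov's comparison of the spectral norm with the cut norm \cite[proof of Theorem 1]{Nik09}, which can be phrased as follows. Suppose that $\bv M$ has entries of magnitude at most $\alpha$, and that $\norm{\bv M^T\bv a}_1\le\beta\norm{\bv a}_\infty$ for all $\bv a$. Then
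\[
\norm{\bv M^T\bv M\bv x}_1\le\beta\norm{\bv M\bv x}_\infty\le\alpha\beta\norm{\bv x}_1,
\]
and choosing $\bv x$ to be a top singular vector gives $\norm{\bv M}_2^2\le\alpha\beta$.

For $\bv M=\bv A-\bv A\circ\bv S$ one can take $\beta=\norm{\bv 1-\bv S}_2\norm{\bv A}_*$, by expanding $\bv A$ into rank one terms. This is the estimate that \cite{BDM24} apply to their spread vectors, and we reprove it below. The expansion is standard for Hadamard products \cite[Section 5.5]{HJ91} and was used with expanders by Bhojanapalli and Jain \cite{BJ14}.

The obstacle is $\alpha$. If $\bv S$ comes from a graph of degree $d$, then $\bv M$ can have entries of order $n/d$. We observe that $\bv M\bv x$ nevertheless behaves as though $\alpha=2$, up to a remainder of small Euclidean norm, and that the argument above tolerates this remainder. Truncating an average and charging the excess to a pseudorandom majorant is familiar from the densification method of Conlon, Fox, and Zhao \cite{CFZ15}. What we add is the use of such a truncation inside the singular vector equation, where it makes level sets unnecessary.

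\subsection{Road Map}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} proves Theorems~\ref{thm:psd} and~\ref{thm:main} from first principles and deduces Theorem~\ref{thm:sparsifier}. Section~\ref{sec:signed} gives the example behind Theorem~\ref{thm:signed}.

\section{Notation and Preliminaries}\label{sec:prelim}

\noindent\textbf{Matrices and Vectors.}
We write $[n]=\{1,\dots,n\}$. The $i$th coordinate of a vector $\bv x$ is $\bv x(i)$, and $|\bv x|$ is the vector with coordinates $|\bv x(i)|$. The symbol $\circ$ stands for the entrywise product of two matrices or two vectors.

\medskip
\noindent\textbf{Norms.}
On vectors, $\norm{\cdot}_p$ is the $\ell_p$ norm. We use that $\norm{\bv x}_1\le\sqrt n\norm{\bv x}_2$ and $\norm{\bv x}_2\le\sqrt n\norm{\bv x}_\infty$ in $\R^n$. On matrices, $\norm{\cdot}_2$ is the largest singular value and $\norm{\cdot}_*$ is the sum of the singular values (written $\norm{\cdot}_1$ in \cite{BDM24}).

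\medskip
\noindent\textbf{Expander Graphs.}
As in \cite{BDM24}, passing from the reductions to Theorem~\ref{thm:sparsifier} requires expanders. Ramanujan graphs will do. We quote a version that covers all large $n$, which avoids padding.

\begin{fact}[{Existence of Expanders \cite[Theorem 1.1]{CGJ18}, \cite[Theorem A]{TY19}}]\label{fact:expander}
There are constants $C,n_0>0$ such that for every $n\ge n_0$ and every even $d$ with $2\le d\le n/2$, some simple $d$-regular graph on $n$ vertices has all adjacency eigenvalues, apart from the top one, of magnitude at most $C\sqrt d$. Its adjacency matrix $\bv G$ thus satisfies $\norm{\bv 1-\frac nd\bv G}_2\le Cn/\sqrt d$.
\end{fact}

\section{Universal Sparsifier Upper Bounds}\label{sec:upper}

Given $\bv A$ and $\bv S$, put
\[
\bv E=\bv 1-\bv S,\qquad\lambda=\norm{\bv E}_2,\qquad\bv M=\bv A-\bv A\circ\bv S=\bv A\circ\bv E.
\]
Let $\bv A=\sum_k\sigma_k\bv p_k\bv q_k^T$ be a singular value decomposition. For all $\bv a,\bv b\in\R^n$,
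\begin{equation}\label{eq:expand}
\bv a^T\bv M\bv b=\sum_k\sigma_k\,(\bv a\circ\bv p_k)^T\bv E\,(\bv b\circ\bv q_k)
\le\lambda\sum_k\sigma_k\norm{\bv a\circ\bv p_k}_2\norm{\bv b\circ\bv q_k}_2.
\end{equation}

\subsection{The Reduction for PSD Matrices}

\thmPSD*
\begin{proof}
Since $\bv A$ is PSD, we may take $\bv q_k=\bv p_k$. Every unit vector $\bv a$ then has $\sum_k\sigma_k\norm{\bv a\circ\bv p_k}_2^2=\sum_i\bv A_{ii}\,\bv a(i)^2\le1$. By Cauchy--Schwarz, the right side of \eqref{eq:expand} is at most $\lambda\le\epsilon n$ for all unit vectors $\bv a,\bv b$.
\end{proof}

\subsection{The Reduction for Non-PSD Matrices}

\thmMain*
\begin{proof}
Let $\mu=\norm{\bv M}_2$, and choose $\bv x$ with $\norm{\bv x}_2=1$ and $\bv M^T\bv M\bv x=\mu^2\bv x$. We may assume $\mu\ge2\lambda$, since otherwise $\mu\le\epsilon n$ and we are done.

\medskip
\noindent\textbf{Step 1: Bounded Vectors.}
In \eqref{eq:expand}, let $\bv b\in\{-1,1\}^n$ be the vector of signs of $\bv M^T\bv a$. Since $\bv p_k$ and $\bv q_k$ are unit vectors, this gives
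\begin{equation}\label{eq:bounded}
\norm{\bv M^T\bv a}_1\le\lambda\norm{\bv A}_*\norm{\bv a}_\infty\qquad\text{for all }\bv a\in\R^n.
\end{equation}

\noindent\textbf{Step 2: Truncation.}
As $|\bv A_{ij}|\le1$ and $\bv S_{ij}\ge0$, we have $|\bv M_{ij}|\le1+\bv S_{ij}=2-\bv E_{ij}$. Hence for every $i$,
\[
|(\bv M\bv x)(i)|\le2\norm{\bv x}_1-(\bv E|\bv x|)(i).
\]
Form $\bv u$ by moving each coordinate of $\bv M\bv x$ to the nearest point of $[-2\norm{\bv x}_1,\,2\norm{\bv x}_1]$. Coordinate $i$ moves by at most the magnitude of $(\bv E|\bv x|)(i)$, and the vector $\bv E|\bv x|$ has Euclidean norm at most $\lambda$. So
\begin{equation}\label{eq:split}
\bv M\bv x=\bv u+\bv r,\qquad\norm{\bv u}_\infty\le2\norm{\bv x}_1,\qquad\norm{\bv r}_2\le\lambda.
\end{equation}
In particular $\mu=\norm{\bv M\bv x}_2\le2\sqrt n\norm{\bv x}_1+\lambda$. Since $\lambda\le\mu/2$, it follows that $\mu\le4\sqrt n\norm{\bv x}_1$.

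\medskip
\noindent\textbf{Concluding the Proof.}
Take $\ell_1$ norms in $\mu^2\bv x=\bv M^T\bv u+\bv M^T\bv r$. Using \eqref{eq:bounded}, then \eqref{eq:split} and the last bound on $\mu$,
\[
\mu^2\norm{\bv x}_1
\le\lambda\norm{\bv A}_*\norm{\bv u}_\infty+\sqrt n\,\mu\norm{\bv r}_2
\le\bigl(2\lambda\norm{\bv A}_*+4\lambda n\bigr)\norm{\bv x}_1.
\]
Cancelling $\norm{\bv x}_1$ leaves $\mu^2\le6\lambda\max(n,\norm{\bv A}_*)\le\epsilon^2n\max(n,\norm{\bv A}_*)$.
\end{proof}

\subsection{From Expanders to Sparsifiers}

\thmSparsifier*
\begin{proof}
Set $\delta=\epsilon$ for (a) and $\delta=\epsilon^2/6$ for (b). By Theorems~\ref{thm:psd} and~\ref{thm:main}, it suffices to find a sampling matrix with $O(n/\delta^2)$ nonzero entries and $\norm{\bv 1-\bv S}_2\le\delta n$. Let $d=2\lceil C^2/\delta^2\rceil$. If $n\ge\max(n_0,2d)$, take $\bv S=\frac nd\bv G$ from Fact~\ref{fact:expander}, which is the sampling matrix of a set of $nd$ entries. Otherwise $n^2=O(n/\delta^2)$, and we take $\bv S=\bv 1$.
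\end{proof}

\section{A Lower Bound for Signed Weights}\label{sec:signed}

It remains to show that nonnegativity cannot simply be deleted from Theorem~\ref{thm:main}. The idea is to give $\bv 1-\bv S$ the same oscillating signs as $\bv A$, so that they cancel in the entrywise product.

\thmSigned*
\begin{proof}
Let $k=n^{2/3}$, a power of $4$. The $k\times k$ Sylvester--Hadamard matrix is symmetric, has entries $\pm1$, and has all singular values equal to $\sqrt k$. Pad it with zeros to get $\bv A\in\R^{n\times n}$, so that $\norm{\bv A}_2=\sqrt k$ and $\norm{\bv A}_*=k^{3/2}=n$. Put $\bv S=\bv 1-\frac{\delta n}{\sqrt k}\bv A$. Then $\norm{\bv 1-\bv S}_2=\delta n$. Since $\bv A\circ\bv A$ is a $k\times k$ block of ones,
\[
\norm{\bv A-\bv A\circ\bv S}_2=\frac{\delta n}{\sqrt k}\norm{\bv A\circ\bv A}_2=\delta n\sqrt k=\delta n^{4/3}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does hold for signed $\bv S$ if the matrix $|\bv S|$ of entrywise absolute values also satisfies $\norm{\bv 1-|\bv S|}_2\le\epsilon^2n/6$. Set $\lambda=\epsilon^2n/6$ and use $|\bv S|$ and $\bv 1-|\bv S|$ in place of $\bv S$ and $\bv E$ in Step 2. The rest of the proof is unchanged.
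\end{remark}

\section{Conclusion}

Universal sparsification of non-PSD matrices follows from a rank one expansion and a single truncation. One scale is enough because the singular vector supplies its own threshold, $2\norm{\bv x}_1$, which cancels in the last line. Together with the lower bound of \cite{BDM24}, this shows that the smallest set achieving \eqref{eq:goal} for all bounded entry matrices has $\Theta(n/\epsilon^4)$ entries when $n^{-1/4}<\epsilon<1/4$. The argument does not address the question, raised in that paper, of whether a deterministic algorithm can do better by choosing its queries adaptively.

\end{document}
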